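\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\texp}{t_{\mathrm{explode}}}

\title{A scaling proof of well-posedness up to explosion for a
McKean--Vlasov equation with positive feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Hambly, Ledger and S{\o}jmark on
Brownian motion that is pushed towards a barrier in proportion to its own
probability of absorption. If the initial density is bounded and of order
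$x^\beta$ at the barrier, then there is a solution whose derivative is
$O(t^{-(1-\beta)/2})$, and it is unique among c\`adl\`ag physical solutions
until its $H^1$ norm explodes. The key observation is that, in law, slowing down
time amounts to shrinking the noise. Hence a single comparison of two running
maxima gives both the contraction and the derivative bound. No heat kernel
estimates, changes of measure or PDE theory are needed.
\end{abstract}

\section{Introduction}

The subject of this paper is the McKean--Vlasov problem
\begin{equation}\label{eq:MV}
\begin{cases}
X_t=X_0+B_t-\alpha L_t\\
\tau=\inf\{t\ge0:X_t\le0\}\\
L_t=\P(\tau\le t),
\end{cases}
\end{equation}
in which $\alpha>0$, $B$ is a standard Brownian motion, and $X_0$ is independent
of $B$ with law $\nu_0$ on $(0,\infty)$. Call a deterministic function a
\emph{loss function} if it is increasing (in the weak sense), c\`adl\`ag and
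zero at time zero. A \emph{solution} on $[0,T]$ is a loss function $L$ for which
\eqref{eq:MV} holds on $[0,T]$. It is convenient to let $\nu_0$ have mass less
than one, with the missing mass placed at $X_0=+\infty$.

Equations of this type describe networks of excitatory neurons
\cite{DIRTa,DIRTb}, default contagion \cite{HLS,NS} and the freezing of a
supercooled liquid \cite{DNS}. As in those works, we look for fixed points of
the map
\[
\Gamma[\ell]_t:=\P\bigl(X_0+B_u-\alpha\ell_u\le0\text{ for some }u\le t\bigr),
\]
which acts on loss functions.

Strong feedback forces $L$ to jump \cite[Thm.~1.1]{HLS}, so a rule for the jump
sizes is needed. For Borel sets $E\subset(0,\infty)$, put
\[
\nu_t(E):=\P(X_t\in E,\ t<\tau),\qquad
\nu_{t-}(E):=\P(X_{t-}\in E,\ t\le\tau),
\]
with the conventions $X_{0-}=X_0$ and $L_{0-}=0$. Following \cite{DIRTb}, a
solution is \emph{physical} if, at every time,
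\begin{equation}\label{eq:phys}
L_t-L_{t-}=\inf\{x\ge0:\nu_{t-}(0,\alpha x)<x\}.
\end{equation}

Building on \cite{DIRTa,NS}, Hambly, Ledger and S{\o}jmark
\cite[Thm.~1.8]{HLS} proved existence, a sharp derivative bound, and uniqueness
among physical solutions, all up to an explosion time. They obtain the
derivative bound from difference quotients, heat kernel estimates and Girsanov's
theorem, and uniqueness by trapping a competitor between perturbed solutions.

The uniqueness part has since been simplified and extended. Ledger and
S{\o}jmark \cite{LS} found a very short argument for local uniqueness, which
compares running maxima and which we reuse. Global uniqueness is known under
various hypotheses \cite{DNS,MS,Mun,BH}. The recent proof of Blore and Hambly
\cite{BH} applies a Laplace transform to compare a physical solution with the
minimal solution of \cite{CRS}. Regularity has remained the laborious part.
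Delarue, Nadtochiy and Shkolnikov \cite{DNS} prove $\frac12$-H\"older continuity
by stochastic comparison, and then pass to Lipschitz bounds with the help of
Krylov--Safonov estimates and results from \cite{DIRTa,HLS}. Mu\~noz \cite{Mun}
proves smoothness outside a locally finite set of positive times through an
obstacle problem. These works go well beyond the first explosion time, which we
do not attempt. Our aim is to show that the whole of \cite[Thm.~1.8]{HLS},
including the derivative bound, follows from a small extension of the comparison
in \cite{LS}.

\subsection{Main results}

The hypothesis of \cite{HLS} is that $\nu_0$ has a density $V_0$ with
\begin{equation}\label{eq:V0}
V_0(x)\le Cx^\beta\mathbf 1_{x\le x_\star}+D\mathbf 1_{x>x_\star}
\end{equation}
for some $C,D,x_\star>0$ and $\beta\in(0,1)$. We mostly work with a weaker
condition, which is easier to recover at later times.

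\begin{defn}
An \emph{envelope} is a bounded increasing function
$\omega:[0,\infty)\to[0,\infty)$ with $\alpha\,\omega(0+)<1$. A measure $\nu$ on
$(0,\infty)$ \emph{has envelope} $\omega$ if
\[
\nu(a,b]\le\omega(b)(b-a)\qquad\text{for all }0\le a\le b.
\]
A solution $L$ on $[0,T]$ is \emph{regular} if
\[
[L]_T:=\sup_{0\le s<t\le T}\frac{L_t-L_s}{\sqrt{t-s}}<\infty .
\]
\end{defn}

The results are listed in the order in which they are proved. The first says
that, for a short time, the solution is a Lipschitz function of $\sqrt t$.
Throughout, $Z$ denotes a standard normal random variable.

\begin{thm}[Short-time solution]\label{thm:local}
Let $\omega$ be an envelope. There are $A,h>0$, depending only on $\alpha$ and
$\omega$, such that the following holds for every $\nu_0$ with envelope
$\omega$. Set
\begin{equation}\label{eq:kappa}
R:=\alpha A+|Z|,\qquad \kappa(t):=\E\bigl[R\,\omega(\sqrt t\,R)\bigr].
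\end{equation}
\begin{enumerate}
\item[(i)] There is a solution $L$ on $[0,h]$ such that, for $0\le s<t\le h$,
\begin{equation}\label{eq:sqrt}
L_t-L_s\le\kappa(t)\,(\sqrt t-\sqrt s)\le A\,(\sqrt t-\sqrt s).
\end{equation}
In particular, $L$ is absolutely continuous and regular.
\item[(ii)] Any two solutions started from $\nu_0$ agree on some interval
$[0,T]$ with $T>0$.
\end{enumerate}
\end{thm}

Part (ii) is a case of \cite[Thm.~3.1]{LS}, and the H\"older continuity in (i)
is known from \cite[Sect.~2]{DNS}. The point is the finer bound
\eqref{eq:sqrt}, which controls the derivative and comes from Brownian scaling.
Deriving time regularity from a scaling symmetry and a stability estimate is a
classical idea: see B\'enilan and Crandall \cite{BC} for homogeneous evolution
equations, and Jaillet, Lamberton and Lapeyre \cite{JLL} for optimal stopping.
We have not seen it used to bound the derivative in \eqref{eq:MV}.

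The second result lets us restart a regular solution.

\begin{prop}[Recovery of an envelope]\label{prop:env}
Suppose $\nu_0$ has an envelope, and let $H,r>0$. There is an envelope
$\omega_{H,r}$ with the following property: if $t\ge r$ and $L$ is a solution on
$[0,t]$ with $[L]_t\le H$, then $\nu_t$ has envelope $\omega_{H,r}$.
\end{prop}

This is a qualitative form of \cite[Lem.~5.1]{HLS}, from which we borrow the
idea of reversing time, and of the boundary estimates in \cite[Sect.~2]{DNS}.
Since Theorem~\ref{thm:local} requires no rate of decay, the proof takes only a
few lines. Together, the two results give the main theorem.

\begin{thm}[Well-posedness up to explosion]\label{thm:main}
Assume \eqref{eq:V0}. There exist $\texp\in(0,\infty]$ and a physical solution
$L$ on $[0,\texp)$ with the following properties.
\begin{enumerate}
\item[(a)] For every $t_0<\texp$ we have $L\in H^1(0,t_0)$, and there is $K>0$
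such that
\[
0\le L'_t\le K\,t^{-\frac{1-\beta}{2}}\qquad\text{for almost every }t\in(0,t_0).
\]
\item[(b)] If $\texp<\infty$, then $[L]_t\to\infty$ and
$\|L\|_{H^1(0,t)}\to\infty$ as $t\uparrow\texp$. Thus
$\texp=\sup\{t>0:\|L\|_{H^1(0,t)}<\infty\}$.
\item[(c)] If $t<\texp$ and $\bar L$ is any c\`adl\`ag solution on $[0,t]$
satisfying \eqref{eq:phys}, then $\bar L=L$ on $[0,t]$.
\end{enumerate}
\end{thm}

This is \cite[Thm.~1.8]{HLS}, with the addition that the H\"older seminorm
explodes too. The proof uses none of the results cited above. It relies on
Banach's fixed point theorem and on textbook properties of Brownian motion:
scaling, reflection, time reversal, the Markov property, and the fact that
$\limsup_{u\downarrow0}B_u/\sqrt u=\infty$ almost surely.

\subsubsection*{Overview of the paper}

Section~\ref{sec:local} contains the comparison estimate and the proof of
Theorem~\ref{thm:local}. Section~\ref{sec:env} proves
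Proposition~\ref{prop:env}. Section~\ref{sec:main} deduces
Theorem~\ref{thm:main} and ends with two by-products.

\section{Contraction and regularity from one comparison --- proof of
Theorem~\ref{thm:local}}\label{sec:local}

Let $\ell$ be a loss function. The path $u\mapsto\alpha\ell_u-B_u$ is upper
semicontinuous, so it attains its supremum on $[0,t]$. Writing
$F(x):=\nu_0(0,x]$ and conditioning on $B$, we get
\begin{equation}\label{eq:rep}
\Gamma[\ell]_t=\P(X_0\le M_t)=\E[F(M_t)],\qquad
M_t:=\sup_{u\le t}\,(\alpha\ell_u-B_u)\ge0 .
\end{equation}
The next lemma compares two values of $\Gamma$ at \emph{different} times. The
case $\lambda=1$ is the comparison of \cite[Sect.~2]{LS}.

\begin{lem}[Comparison with scaling]\label{lem:comp}
Suppose $\nu_0$ has envelope $\omega$. Let $\ell,\bar\ell$ be loss functions on
$[0,t]$, let $\lambda\in[0,1]$, and put
$d:=\sup_{u\le t}(\ell_u-\bar\ell_{\lambda^2u})\ge0$. Then
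\[
\Gamma[\ell]_t-\Gamma[\bar\ell]_{\lambda^2t}\le
\E\Bigl[\omega\bigl(\alpha\ell_t+\sqrt t\,|Z|\bigr)
\bigl(\alpha d+(1-\lambda)\sqrt t\,|Z|\bigr)\Bigr].
\]
\end{lem}

\begin{proof}
The processes $(B_{\lambda^2u})_{u\ge0}$ and $(\lambda B_u)_{u\ge0}$ have the
same law, so \eqref{eq:rep} gives
\[
\Gamma[\bar\ell]_{\lambda^2t}=\E[F(\bar M)],\qquad
\bar M:=\sup_{u\le t}\,(\alpha\bar\ell_{\lambda^2u}-\lambda B_u)\ge0 .
\]
Let $S:=\sup_{u\le t}(-B_u)$, which has the law of $\sqrt t\,|Z|$. Path by path,
\[
M_t\le\alpha\ell_t+S\qquad\text{and}\qquad M_t-\bar M\le\alpha d+(1-\lambda)S .
\]
The envelope gives $F(M_t)-F(\bar M)\le\omega(M_t)(M_t-\bar M)^+$. Insert the
two bounds and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $\alpha\,\omega(0+)<1$, we can fix $A>0$ with
$\omega(0+)(\alpha A+\E|Z|)<A$. The function $\kappa$ in \eqref{eq:kappa} is
increasing, and $\kappa(0+)=\omega(0+)\E[R]<A$ by dominated convergence. Fix
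$h>0$ with $\kappa(h)<A$.

\emph{Contraction.} Let $\ell,\bar\ell$ be loss functions on $[0,T]$, where
$T\le h$, and suppose both are bounded by $A\sqrt h$. Apply Lemma~\ref{lem:comp}
with $\lambda=1$, and again with $\ell$ and $\bar\ell$ exchanged. As
$\alpha\le R/A$, we obtain
\begin{equation}\label{eq:contr}
\sup_{[0,T]}\bigl|\Gamma[\ell]-\Gamma[\bar\ell]\bigr|
\le\alpha\,\E\bigl[\omega(\sqrt h\,R)\bigr]\sup_{[0,T]}|\ell-\bar\ell|
\le\frac{\kappa(h)}{A}\sup_{[0,T]}|\ell-\bar\ell| .
\end{equation}
This proves (ii), since by right-continuity any two solutions are bounded by
$A\sqrt h$ on a short interval.

\emph{Stability.} Consider the non-empty closed set
\[
\mathcal K:=\bigl\{\ell\in C[0,h]:\ \ell_0=0,\ \
0\le\ell_t-\ell_s\le A(\sqrt t-\sqrt s)\text{ for }s<t\bigr\}.
\]
Take $\ell\in\mathcal K$ and $0\le s<t\le h$, and apply Lemma~\ref{lem:comp}
with $\bar\ell=\ell$ and $\lambda=\sqrt{s/t}$. Here $\ell_t\le A\sqrt t$ and
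$d\le A(1-\lambda)\sqrt t$, so
\begin{equation}\label{eq:stab}
0\le\Gamma[\ell]_t-\Gamma[\ell]_s
\le(1-\lambda)\sqrt t\;\E\bigl[\omega(\sqrt t\,R)\,R\bigr]
=\kappa(t)\,(\sqrt t-\sqrt s).
\end{equation}
Since $\Gamma[\ell]_0=F(0)=0$ and $\kappa(t)<A$, the map $\Gamma$ sends
$\mathcal K$ into itself. By \eqref{eq:contr} and Banach's theorem it has a
fixed point $L\in\mathcal K$, and \eqref{eq:stab} with $\ell=L$ is
\eqref{eq:sqrt}. Finally, the increments of $L$ are dominated by those of
$A\sqrt t$, so $L$ is absolutely continuous and $[L]_h\le A$.
\end{proof}

\section{The density near the barrier --- proof of
Proposition~\ref{prop:env}}\label{sec:env}

A particle that is alive and close to the barrier at time $t$ must have a
reversed path that stays almost below a square root curve. This is unlikely.

\begin{proof}[Proof of Proposition~\ref{prop:env}]
Let $m$ be the supremum of an envelope of $\nu_0$, so that $\nu_0$ gives mass at
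most $m|I|$ to any interval $I$. The process $W_u:=B_t-B_{t-u}$, $u\in[0,r]$, is
a standard Brownian motion. Set
\[
\xi:=\sup_{u\le r}\,\bigl(W_u-\alpha H\sqrt u\bigr),\qquad
\omega_{H,r}(x):=m\,\P(\xi<x).
\]
The function $\omega_{H,r}$ is bounded and increasing, and it does not depend on
$t$ or $L$. Since $\limsup_{u\downarrow0}W_u/\sqrt u=\infty$, we have $\xi>0$
almost surely. Hence $\omega_{H,r}(0+)=0$, and $\omega_{H,r}$ is an envelope.

On the event $\{t<\tau\}$ we have, for every $u\le r$,
\[
X_t\ge X_t-X_{t-u}=W_u-\alpha(L_t-L_{t-u})\ge W_u-\alpha H\sqrt u ,
\]
with strict inequality in the first step. The supremum defining $\xi$ is
attained, so $X_t>\xi$ on this event. Therefore, for $0\le a\le b$,
\[
\nu_t(a,b]\le\P\bigl(\xi<b,\ a<X_0+B_t-\alpha L_t\le b\bigr)
\le m\,(b-a)\,\P(\xi<b),
\]
where the last step follows by conditioning on $B$.
\end{proof}

\section{Uniqueness and continuation --- proof of
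Theorem~\ref{thm:main}}\label{sec:main}

We first record how solutions are restarted. Let $L$ be a solution on $[0,s]$,
and extend it by $L_{s+u}:=L_s+\tilde L_u$, where $\tilde L$ is a loss function.
By the Markov property at time $s$,
\[
\P(s<\tau\le s+u)=\int_0^\infty
\P\bigl(x+B_v-\alpha\tilde L_v\le0\text{ for some }v\le u\bigr)\,\nu_s(dx).
\]
So the extension is a solution if and only if $\tilde L$ is a solution started
from $\nu_s$.

\subsection{Uniqueness}

\begin{lem}[Regular solutions are unique]\label{lem:uniq}
Suppose $\nu_0$ has an envelope, and let $L$ be a regular solution on $[0,T]$.
Then $L$ is physical, and it is the only physical solution on $[0,T]$.
\end{lem}

\begin{proof}
Each $\nu_t$ with $t\le T$ has some envelope $\omega$: by hypothesis if $t=0$,
and by Proposition~\ref{prop:env} otherwise. Continuity of $L$ gives
$X_{t-}=X_t$ and $\P(\tau=t)=0$, so $\nu_{t-}=\nu_t$. Hence
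$\nu_{t-}(0,\alpha x)\le\alpha\,\omega(\alpha x)\,x<x$ for all small $x>0$, and
both sides of \eqref{eq:phys} vanish.

Suppose $\bar L\ne L$ is another physical solution on $[0,T]$, and let
$s:=\inf\{t:\bar L_t\ne L_t\}$. The two solutions agree on $[0,s)$, so they have
the same $\nu_{s-}$. By \eqref{eq:phys} they also agree at $s$. In particular,
$s<T$ and they have the same $\nu_s$. Now $L_{s+\cdot}-L_s$ and
$\bar L_{s+\cdot}-L_s$ are both solutions started from $\nu_s$, which has an
envelope. By Theorem~\ref{thm:local}(ii) they agree near zero, contradicting the
definition of $s$.
\end{proof}

\subsection{Continuation}

Suppose $\nu_0$ has an envelope, and let $h$ be given by
Theorem~\ref{thm:local}. Define
\[
\texp:=\sup\{T:\text{there is a regular solution on }[0,T]\}\in[h,\infty].
\]
By Lemma~\ref{lem:uniq}, all regular solutions are consistent, and they define a
physical solution $L$ on $[0,\texp)$. The bound \eqref{eq:sqrt} degenerates at
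the time of a restart, so we restart on overlapping intervals.

\begin{lem}[Overlapping restarts]\label{lem:cont}
Let $T\in[h,\texp]$ be finite, and suppose $H:=\sup_{t<T}[L]_t<\infty$. Then
$T<\texp$, and $L$ is Lipschitz on $[h,T]$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:env}, the measures $\nu_s$ with $s\in[h/2,T)$ have a
common envelope. Let $A_1,h_1$ be the corresponding constants from
Theorem~\ref{thm:local}, with $h_1$ decreased so that $h_1\le h$. Restarting
from any such $s$ extends $L|_{[0,s]}$ to a regular solution on $[0,s+h_1]$.
Letting $s\uparrow T$ gives $\texp\ge T+h_1$.

By Lemma~\ref{lem:uniq} each of these extensions coincides with $L$, so
\[
L_{s+v}-L_{s+u}\le A_1(\sqrt v-\sqrt u),\qquad 0\le u<v\le h_1 .
\]
Thus $L$ is Lipschitz with constant $A_1/\sqrt{h_1}$ on each interval
$(s+h_1/4,\,s+h_1)$. These open intervals cover $[h,T]$, as we see by taking
$s=t-h_1/2$ for $t\in[h,T]$.
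\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:V0}, the measure $\nu_0$ has the envelope
\begin{equation}\label{eq:omega}
\omega(x):=Cx^\beta\mathbf 1_{x\le x_\star}
+(D\vee Cx_\star^\beta)\mathbf 1_{x>x_\star}\le C'x^\beta,
\qquad C':=C\vee Dx_\star^{-\beta}.
\end{equation}
Take $h$, $\texp$ and $L$ as above. Part (c) is Lemma~\ref{lem:uniq}.

For (a), note that Lemma~\ref{lem:cont} with $T=h$ gives $\texp>h$, so we may
assume $t_0>h$. On $[0,h]$, the function $L$ is the absolutely continuous
solution of Theorem~\ref{thm:local}. Dividing \eqref{eq:sqrt} by $t-s$ and
letting $s\uparrow t$ gives
\begin{equation}\label{eq:deriv}
0\le L'_t\le\frac{\kappa(t)}{2\sqrt t}
\le\tfrac12\,C'\,\E\bigl[R^{1+\beta}\bigr]\,t^{-\frac{1-\beta}{2}}
\qquad\text{for almost every }t\in(0,h).
\end{equation}
On $[h,t_0]$, the function $L$ is Lipschitz by Lemma~\ref{lem:cont}, so the same
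bound holds there with a larger constant. The bound is square integrable because
$\beta>0$, whence $L\in H^1(0,t_0)$.

For (b), suppose $\texp<\infty$. The increasing function $t\mapsto[L]_t$ is
unbounded on $(0,\texp)$, since otherwise Lemma~\ref{lem:cont} would apply with
$T=\texp$. By the Cauchy--Schwarz inequality, $[L]_t\le\|L'\|_{L^2(0,t)}$, so
the $H^1$ norm tends to infinity as well.
\end{proof}

\begin{rem}[The optimal constant]
For the envelope \eqref{eq:omega}, any $A>0$ may be used in the proof of
Theorem~\ref{thm:local}, and $t^{-\beta/2}\kappa(t)\to C\,\E[R^{1+\beta}]$ as
$t\downarrow0$ by dominated convergence. Letting $A\downarrow0$ in the bound
$L'_t\le\kappa(t)/(2\sqrt t)$ gives
\[
\operatorname*{ess\,lim\,sup}_{t\downarrow0}\;t^{\frac{1-\beta}{2}}L'_t
\le\tfrac12\,C\,\E|Z|^{1+\beta},
\]
which makes the constant in \cite[Thm.~1.7]{HLS} explicit. It cannot be lowered:
if $V_0(x)=Cx^\beta$ near zero, then
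$L_t\ge\E[F(\sqrt t\,|Z|)]\sim\frac{C}{1+\beta}\,\E|Z|^{1+\beta}\,
t^{(1+\beta)/2}$.
\end{rem}

\begin{rem}[Densities that do not vanish at the barrier]
If $V_0$ is bounded and
$\operatorname{ess\,lim\,sup}_{x\downarrow0}V_0(x)<1/\alpha$, then $\nu_0$ has
an envelope. So Theorem~\ref{thm:local} and Lemma~\ref{lem:uniq} give a unique
physical solution for a short time, with $L'_t\le A/(2\sqrt t)$ almost
everywhere. This is the rate predicted in \cite[Conj.~1.4]{HLS}. The argument
does not cover densities that approach the critical value $1/\alpha$ at the
barrier, and it does not address the continuity of $L'$.
\end{rem}

\end{document}
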